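\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the stabilizing effect of rotation in the 3d Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Huang, Pausader and Widmayer proved that axisymmetric solutions of the 3d rotating Euler equations with data of small size $\eps$ live for a time $\eps^{-\M}$, for every $\M>0$. We give a short proof of this theorem. The same argument yields global existence, decay and scattering, first obtained by Guo, Pausader and Widmayer.

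In axisymmetry, the nonlinearity of the vorticity equation turns out to be a combination of the classical null forms $Q_{13}$ and $Q_{23}$. These gain a factor $\abs{x}^{-1}$, which pays for the weight in the linear decay estimate. Decay then follows directly from Duhamel's formula, with no normal forms and no analysis of resonances.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
We consider an ideal incompressible fluid in $\R^3$, seen from a frame that rotates at constant speed about $\vec e_3=(0,0,1)$. Its velocity $u$ and pressure $p$ solve
\begin{equation}\label{eq:EC}
\begin{cases}
\partial_tu+u\cdot\nabla u+\vec e_3\times u+\nabla p=0,\\
\dv u=0.
\end{cases}
\end{equation}
A vector field $v$ is \emph{axisymmetric} if $v(\Theta x)=\Theta v(x)$ for every rotation $\Theta$ about $\vec e_3$. Swirl is allowed. Our purpose is to give a simple proof of the following result.

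\begin{theorem}\label{thm:main}
There are a norm $X$, finite on Schwartz fields, and constants $\eps_0,C>0$ with the following property. Let $N_0\ge3$ be an integer, and let $u_0\in H^{N_0}$ be divergence free and axisymmetric, with
\[
\norm{u_0}_X\le\eps<\eps_0.
\]
Then \eqref{eq:EC} has a unique solution $u\in C([0,\infty);H^{N_0})$ with data $u_0$. In particular, its lifespan exceeds $\eps^{-\M}$ for every $\M>0$. Moreover
\[
\norm{u(t)}_{W^{1,\infty}}\le C\eps(1+t)^{-1},
\]
and as $t\to\infty$ the solution is asymptotic in $L^2$ to a solution of the linearized equations.
\end{theorem}

Let us place this statement in context.
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{thm:main} contains the main theorem of Guo, Huang, Pausader and Widmayer \cite[Theorem 1.1]{GHPW}. That theorem gives the lifespan $\eps^{-\M}$ when $\norm{u_0}_X+\norm{u_0}_{H^{N_0}}\le\eps<\eps_0$, for some norm $X$ finite on Schwartz fields and some $N_0=N_0(\M)$. Here none of $X$, $\eps_0$, $N_0$ depends on $\M$. Earlier extensions of the lifespan by fast rotation were based on Strichartz estimates \cite{Dut,KLT,Tak}.

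\item What we contribute is the proof. Global existence, decay and scattering in axisymmetry are due to Guo, Pausader and Widmayer \cite{GPW}, and Ren and Tian \cite{RT} later removed the symmetry assumption. Our argument does not cover that extension.

\item The proofs in \cite{GHPW,GPW,RT} propagate a weighted or angular norm of the \emph{profile}, that is, of the solution pulled back by the linear flow. This calls for anisotropic frequency decompositions, a study of the bilinear phases, repeated integration by parts in bilinear oscillatory integrals, and normal forms. We need none of these. The results we quote are the local theory recalled in Appendix \ref{sec:local} and textbook inequalities (Sobolev, Hardy, Hausdorff--Young, van der Corput).

\item Our norm $X$ is given in \eqref{eq:X}. It is not the one used in the proof in \cite{GHPW}: it has a spatial weight in place of an angular derivative, and a larger, fixed number of vector fields. We have not tried to minimize this number.
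\end{enumerate}

\subsection{The method}
We work with the vector potential $A$, for which $u=\curl A$ and $\omega=\curl u=-\Delta A$. If $e^{tL}$ denotes the linear flow, then
\begin{equation}\label{eq:Duhamel}
A(t)=e^{tL}(-\Delta)^{-1}\omega(0)+\int_0^te^{(t-s)L}(-\Delta)^{-1}W(s)\,ds,\qquad W:=\omega\cdot\nabla u-u\cdot\nabla\omega.
\end{equation}
Following \cite{GHPW}, we commute the equations with the scaling and rotation vector fields $S$ and $\Omega$, and control many of them on $u$ in $L^2\cap\dot H^{-1}$ by energy estimates. In this outline we suppress derivatives and vector fields.

\subsubsection*{Linear Decay}
If $\ip{x}f\in L^r$ with $r$ slightly below $2$, then $e^{tL}(-\Delta)^{-1}f$ decays like $t^{-1}$ in $L^\infty$ and like $t^{-3/4}$ in $L^6$. The latter is better than the rate $t^{-2/3}$ given by interpolation between $L^2$ and $L^\infty$. It is known from \cite{GHPW,GPW,RT} that about one angular derivative suffices for the rate $t^{-1}$, and from \cite{GPW,RT} that the decay improves away from the degenerate directions. We obtain the version we need by slicing the unit sphere into circles in two ways. The second slicing is suggested by the kernel $\abs{x}^{-1}J_0\big(t\sqrt{x_1^2+x_2^2}/\abs{x}\big)$, which goes back to Sobolev's work on the linearized equations \cite{Sob}.

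\subsubsection*{Nonlinear Analysis}
The main observation is that for axisymmetric flows $W$ is a combination, with constant coefficients, of the null forms $Q_{13}$ and $Q_{23}$. As in Klainerman's work on wave equations \cite{Kla}, such forms can be written in terms of the vector fields with the gain of a weight. In our case this reads $\ip{x}\abs{W}\lesssim\abs{A}^2$, and so
\[
\norm{\ip{x}W(s)}_{L^r}\lesssim\norm{A(s)}_{L^{2r}}^2.
\]
Thanks to the improved decay in $L^6$, the right-hand side is integrable in time. We can therefore apply the linear estimate under the integral in \eqref{eq:Duhamel}. The weight falls on $W(s)$ itself and never has to be commuted with the linear flow.

\subsection{Notation}
We write $\ip{x}=(1+\abs{x}^2)^{1/2}$, $x_\h=(x_1,x_2,0)$, $x_\h^\perp=\vec e_3\times x$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The Leray projector is $\PP$, and $H^\infty=\bigcap_mH^m$. Implicit constants do not depend on time, on $\eps$, or on the functions being estimated. Throughout we fix
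\begin{equation}\label{eq:parameters}
r=\tfrac{15}{8},\quad r'=\tfrac{15}{7},\qquad \delta=\tfrac1{100},\qquad n=700,\quad N=1300,\qquad \gamma_6=\tfrac34,\quad\gamma_\infty=1.
\end{equation}

\section{Structure of the Equations and Null Forms}\label{sec:structure}

\subsection{Vector Fields}
The operators
\[
S=x\cdot\nabla,\qquad\Omega=x_\h^\perp\cdot\nabla
\]
always act \emph{componentwise} on vectors. We set
\[
\abs{f}_m:=\sum_{\abs{\alpha}+j+l\le m}\abs{\partial^\alpha S^j\Omega^lf},\qquad
\norm{f}_{m,q}:=\big\|\abs{f}_m\big\|_{L^q},\qquad
\norm{f}_{Y_m}:=\big\|\ip{x}\abs{f}_m\big\|_{L^r}.
\]
The commutator of any two of $\partial_1,\partial_2,\partial_3,S,\Omega$ is zero or of the form $\pm\partial_i$. Hence $\abs{f}_m$ controls every product of at most $m$ of these operators applied to $f$, in any order. An axisymmetric field $v$ satisfies $\Omega v=\vec e_3\times v$, so that
\begin{equation}\label{eq:noOmega}
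\abs{v}_m\simeq\sum_{\abs{\alpha}+j\le m}\abs{\partial^\alpha S^jv}.
\end{equation}
On the Fourier side, $S\hat f=-\widehat{(S+3)f}$ and $\Omega\hat f=\widehat{\Omega f}$. If $b(D)$ is a Fourier multiplier that is homogeneous of degree $d>-3$, then
\begin{equation}\label{eq:homog}
S\,b(D)=b(D)(S-d).
\end{equation}

\subsection{Choice of Unknowns}
For divergence free $u$ let
\[
\omega=\curl u,\qquad A=(-\Delta)^{-1}\omega,\qquad\text{so that}\quad u=\curl A.
\]
These fields are divergence free, and they are axisymmetric if $u$ is. As in \cite{RT}, we keep the linear part in vector form. From $\curl(\vec e_3\times u)=-\partial_3u$ and $\PP=(-\Delta)^{-1}\curl\curl$ we see that \eqref{eq:EC} is equivalent to
\begin{equation}\label{eq:u}
\partial_tu=Lu-\PP(u\cdot\nabla u),\qquad L:=\partial_3(-\Delta)^{-1}\curl.
\end{equation}
Since $W=-\curl(u\cdot\nabla u)$, applying $(-\Delta)^{-1}\curl$ gives
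\begin{equation}\label{eq:A}
\partial_tA-LA=(-\Delta)^{-1}W=-(-\Delta)^{-1}\curl\dv(u\otimes u),
\end{equation}
and \eqref{eq:Duhamel} follows.

The symbol of $L$ is $-\Lambda(\xi)J(\xi)$, where
\[
\Lambda(\xi)=\frac{\xi_3}{\abs{\xi}},\qquad J(\xi)v=\frac{\xi}{\abs{\xi}}\times v.
\]
Thus $L$ is homogeneous of degree $0$, and it is bounded and skew-adjoint on every $H^m$. Because $J^2=-\mathrm{Id}$ on the plane orthogonal to $\xi$, on divergence free fields we have
\begin{equation}\label{eq:flow}
e^{tL}(-\Delta)^{-1}=\sum_\pm e^{\pm it\Lambda(D)}b_\pm(D),\qquad b_\pm(\xi)=\frac{\mathrm{Id}\pm iJ(\xi)}{2\abs{\xi}^2}.
\end{equation}

\subsection{The Nonlinearity in Axisymmetry}
The following pointwise bound is the heart of the proof.

\begin{proposition}\label{prop:null}
Let $A$ be a smooth axisymmetric field, $u=\curl A$, $\omega=\curl u$ and $W=\omega\cdot\nabla u-u\cdot\nabla\omega$. Then for every $m\ge0$,
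\[
\ip{x}\abs{W}_m\lesssim_m\abs{A}_{m+3}^2.
\]
\end{proposition}

It follows by combining the next two lemmas, which concern the null forms
\[
Q_{ij}(f,g)=\partial_if\,\partial_jg-\partial_jf\,\partial_ig.
\]

\begin{lemma}\label{lem:identity}
In the setting of Proposition \ref{prop:null}, each component of $W$ is a linear combination, with universal constant coefficients, of the expressions
\begin{equation}\label{eq:good}
Q_{j3}(\partial^\alpha A_k,\partial^\beta A_l),\qquad j\in\{1,2\},\quad k,l\in\{1,2,3\},\quad\abs{\alpha}+\abs{\beta}=2.
\end{equation}
\end{lemma}

\begin{proof}
For any field $v$ and any functions $f,g$, expanding both sides shows that
\begin{align}
\curl v\cdot\nabla f&=Q_{23}(f,v_1)-Q_{13}(f,v_2)+Q_{12}(f,v_3),\label{eq:id1}\\
Q_{12}(\partial_3f,g)&=Q_{13}(\partial_2f,g)-Q_{23}(\partial_1f,g).\label{eq:id2}
\end{align}
Write $\equiv$ for equality modulo combinations of \eqref{eq:good}. By \eqref{eq:id1} with $v=u$ and $v=A$,
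\[
W_i\equiv Q_{12}(u_i,u_3)+Q_{12}(A_3,\omega_i).
\]
For $i=1,2$ we substitute
\[
u_1=\partial_2A_3-\partial_3A_2,\quad u_2=\partial_3A_1-\partial_1A_3,\qquad
\omega_1=\partial_2u_3-\partial_3u_2,\quad\omega_2=\partial_3u_1-\partial_1u_3.
\]
The terms containing $\partial_3$ can be discarded by \eqref{eq:id2} and the antisymmetry of $Q_{12}$. The Leibniz rule then gives
\[
W_1\equiv\partial_2Q_{12}(A_3,u_3),\qquad W_2\equiv-\partial_1Q_{12}(A_3,u_3),\qquad W_3\equiv Q_{12}(A_3,\omega_3).
\]
By axisymmetry, $A_3$, $u_3$ and $\omega_3$ depend only on $\abs{x_\h}$ and $x_3$. Their horizontal gradients are therefore parallel, and all three right-hand sides vanish.
\end{proof}

\begin{lemma}\label{lem:weight}
For $j\in\{1,2\}$, $m\ge0$ and arbitrary smooth functions $f,g$,
\[
\ip{x}\abs{Q_{j3}(f,g)}_m\lesssim_m\abs{f}_{m+1}\abs{g}_{m+1}.
\]
\end{lemma}

\begin{proof}
For $V\in\{\partial_1,\partial_2,\partial_3,S,\Omega\}$ consider
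\[
VQ_{j3}(f,g)-Q_{j3}(Vf,g)-Q_{j3}(f,Vg).
\]
This vanishes for $V=\partial_i$ and equals $-2Q_{j3}(f,g)$ for $V=S$. For $V=\Omega$ it equals $-Q_{23}(f,g)$ if $j=1$, and $Q_{13}(f,g)$ if $j=2$. It thus suffices to treat $m=0$.

Let $\zeta=\nabla f\times\nabla g$, so that $\zeta_\h=(Q_{23}(f,g),-Q_{13}(f,g),0)$. Taking $y=x$ and $y=x_\h^\perp$ in the identity $y\times\zeta=(y\cdot\nabla g)\nabla f-(y\cdot\nabla f)\nabla g$, we find
\[
\abs{\zeta}+\abs{x\times\zeta}+\abs{x_\h^\perp\times\zeta}\lesssim\abs{f}_1\abs{g}_1.
\]
On the other hand,
\[
x_\h^\perp\times\zeta=\zeta_3x_\h-(x\cdot\zeta_\h)\vec e_3,\qquad x\times\zeta=x\times\zeta_\h-\zeta_3x_\h^\perp.
\]
The first of these shows that $\abs{\zeta_3}\abs{x_\h}$ and $\abs{x\cdot\zeta_\h}$ are at most $\abs{x_\h^\perp\times\zeta}$. Using the second, we conclude that
\[
\abs{x}\abs{\zeta_\h}\le\abs{x\cdot\zeta_\h}+\abs{x\times\zeta_\h}\le\abs{x\times\zeta}+2\abs{x_\h^\perp\times\zeta}\lesssim\abs{f}_1\abs{g}_1.\qedhere
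\]
\end{proof}

\section{Norms and the Bootstrap Argument}\label{sec:bootstrap}
The norm for the data is
\begin{equation}\label{eq:X}
\norm{u_0}_X:=\norm{u_0}_{N,2}+\norm{\abs{\nabla}^{-1}u_0}_{N,2}+\norm{\curl u_0}_{Y_{n+3}}.
\end{equation}
It is finite on Schwartz fields, because $\abs{\nabla}^{-1}$ commutes with $\partial_i$ and $\Omega$, satisfies \eqref{eq:homog}, and maps Schwartz functions into $L^2(\R^3)$.

We call a solution of \eqref{eq:EC} on $[0,T]$ \emph{regular} if it is axisymmetric and $S^ju,S^jA\in C^1([0,T];H^\infty)$ for $0\le j\le N$. Its energy is
\[
E(t):=\Big(\sum_{\abs{\alpha}+j\le N}\norm{\partial^\alpha S^ju(t)}_{L^2}^2+\norm{\partial^\alpha S^jA(t)}_{L^2}^2\Big)^{1/2}.
\]
The map $u\mapsto A$ is a multiplier of degree $-1$. Hence \eqref{eq:noOmega}, \eqref{eq:homog} and the embedding $\dot H^1\subset L^6$ give
\begin{equation}\label{eq:Econtrols}
E(0)\lesssim\norm{u_0}_X,\qquad\norm{u(t)}_{N,2}+\norm{A(t)}_{N,2}+\norm{A(t)}_{N,6}\lesssim E(t).
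\end{equation}

We will deduce Theorem \ref{thm:main} from an a priori estimate.

\begin{theorem}\label{thm:bootstrap}
There are $\eps_\ast,C_\ast>0$ with the following property. Let $u$ be a regular solution on $[0,T]$ with $\norm{u_0}_X\le\eps<\eps_\ast$, and put $\eps_1=\eps^{1/2}$. If
\begin{equation}\label{eq:assumption}
\B(t):=\ip{t}^{-\delta}E(t)+\ip{t}^{3/4}\norm{A(t)}_{n,6}\le\eps_1,\qquad0\le t\le T,
\end{equation}
then
\begin{equation}\label{eq:conclusion}
\B(t)+\ip{t}\norm{A(t)}_{n,\infty}\le C_\ast\eps,\qquad0\le t\le T.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:bootstrap}}
We use three estimates, proved in the next three sections.
\begin{enumerate}[leftmargin=*]
\item (Linear decay, Proposition \ref{prop:decay}.) For axisymmetric divergence free $v$ and $q\in\{6,\infty\}$,
\[
\norm{e^{tL}(-\Delta)^{-1}v}_{n,q}\lesssim\ip{t}^{-\gamma_q}\norm{v}_{Y_{n+3}}.
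\]
\item (Energy estimate, Proposition \ref{prop:energy}.) For regular solutions,
\[
E(t)\le E(0)\exp\Big(C\int_0^t\norm{A(s)}_{n,\infty}\,ds\Big).
\]
\item (Bilinear estimate, Proposition \ref{prop:bilinear}.) Under \eqref{eq:assumption},
\[
\norm{W(t)}_{Y_{n+3}}\lesssim\eps_1^2\ip{t}^{-1-3\delta}.
\]
\end{enumerate}
The fields $\omega(0)$ and $W(s)$ are axisymmetric and divergence free, and $\eps_1^2=\eps$. Inserting (1) and (3) in \eqref{eq:Duhamel}, we obtain for $q\in\{6,\infty\}$
\[
\norm{A(t)}_{n,q}\lesssim\eps\ip{t}^{-\gamma_q}+\eps\int_0^t\ip{t-s}^{-\gamma_q}\ip{s}^{-1-3\delta}\,ds\lesssim\eps\ip{t}^{-\gamma_q}.
\]
Indeed, the range $s\le t/2$ contributes $O(\ip{t}^{-\gamma_q})$ to the integral, and the range $s\ge t/2$ contributes $O(\ip{t}^{-\gamma_q-3\delta}\log(2+t))$. The case $q=\infty$ and (2) now give $E(t)\lesssim\eps(1+t)^{C'\eps}$ with an absolute constant $C'$. This proves \eqref{eq:conclusion} once $C'\eps_\ast\le\delta$.\qed

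\subsection{Proof of Theorem \ref{thm:main}}
Let $u\in C([0,T^\ast);H^{N_0})$ be the maximal solution (see Appendix \ref{sec:local}). We claim that
\begin{equation}\label{eq:udecay}
\norm{u(t)}_{W^{1,q}}\lesssim\eps\ip{t}^{-\gamma_q},\qquad0\le t<T^\ast,\quad q\in\{6,\infty\}.
\end{equation}
By the continuation criterion \eqref{eq:continuation}, this implies $T^\ast=\infty$.

Suppose first that
\begin{equation}\label{eq:smoothdata}
S^ju_0,\ S^j\abs{\nabla}^{-1}u_0\in H^\infty,\qquad0\le j\le N.
\end{equation}
By Lemma \ref{lem:regular}, $u$ is regular on $[0,T]$ for each $T<T^\ast$. In particular $\B$ is continuous, and $\B(0)\lesssim\eps$ by \eqref{eq:Econtrols}. If $\eps_0$ is small, both $\B(0)$ and $C_\ast\eps$ are at most $\eps_1/2$. By continuity and Theorem \ref{thm:bootstrap}, \eqref{eq:conclusion} then holds on all of $[0,T^\ast)$. This gives \eqref{eq:udecay}.

For general data, take a radial $\eta\in C_c^\infty$ of integral $1$. For $0<\kappa\le1$ put $\eta_\kappa=\kappa^{-3}\eta(\cdot/\kappa)$ and $u_0^\kappa=\eta_\kappa*u_0$. Convolution with a radial function commutes with $\partial_i$, $\Omega$ and $\abs{\nabla}^{-1}$, and
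\[
S(\eta_\kappa*f)=\eta_\kappa*Sf+((S+3)\eta)_\kappa*f.
\]
Hence $u_0^\kappa$ is axisymmetric and divergence free, satisfies \eqref{eq:smoothdata}, and has $\norm{u_0^\kappa}_X\lesssim\eps$ uniformly in $\kappa$. After decreasing $\eps_0$, the corresponding solutions $u^\kappa$ are global and satisfy \eqref{eq:udecay} uniformly. The $L^2$ estimate for the difference of two solutions of \eqref{eq:u} gives, for $t<T^\ast$,
\[
\norm{u(t)-u^\kappa(t)}_{L^2}\le\norm{u_0-u_0^\kappa}_{L^2}\exp\Big(\int_0^t\norm{\nabla u^\kappa(s)}_{L^\infty}\,ds\Big)\longrightarrow0\qquad(\kappa\to0).
\]
So $u$ inherits \eqref{eq:udecay} by weak lower semicontinuity.

Finally, $\norm{u(t)}_{L^2}$ is conserved, and therefore
\[
\norm{\partial_t(e^{-tL}u)}_{L^2}\le\norm{u}_{L^3}\norm{\nabla u}_{L^6}\lesssim\norm{u}_{L^2}^{1/2}\norm{u}_{W^{1,6}}^{3/2}\lesssim\eps^2\ip{t}^{-9/8}.
\]
Thus $e^{-tL}u(t)$ converges in $L^2$, which is the scattering statement.\qed

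\section{Linear Decay}\label{sec:decay}

\begin{proposition}\label{prop:decay}
Let $q\in\{6,\infty\}$, and let $b$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-2$. Then for all $t\in\R$,
\begin{equation}\label{eq:scalar}
\norm{e^{it\Lambda(D)}b(D)f}_{L^q}\lesssim_b\ip{t}^{-\gamma_q}\norm{f}_{Y_3}.
\end{equation}
Consequently, for every axisymmetric divergence free field $v$,
\begin{equation}\label{eq:vector}
\norm{e^{tL}(-\Delta)^{-1}v}_{n,q}\lesssim\ip{t}^{-\gamma_q}\norm{v}_{Y_{n+3}}.
\end{equation}
\end{proposition}

We begin with frequencies of unit size. For smooth $g$ supported in $\{1/2\le\abs{\xi}\le2\}$, put
\[
I_g(t,x)=\int_{\R^3}e^{i(x\cdot\xi+t\Lambda(\xi))}g(\xi)\,d\xi,\qquad
G=\sum_{j,l\in\{0,1\}}\big(\abs{S^j\Omega^lg}+\abs{\nabla S^j\Omega^lg}\big),\qquad K(g)=\norm{G}_{L^{r'}}.
\]

\begin{lemma}\label{lem:unit}
For $\abs{t}\ge1$ we have
\begin{equation}\label{eq:pointwise}
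\abs{I_g(t,x)}\lesssim K(g)\min\big\{\abs{t}^{-1},\ (\abs{t}\abs{x_\h}\abs{x})^{-1/2}\big\}.
\end{equation}
Moreover, $\norm{I_g(t)}_{L^q}\lesssim\ip{t}^{-\gamma_q}K(g)$ for all $t\in\R$ and $q\in\{6,\infty\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the radial integral.} Write $\xi=\rho\nu$, where $\nu=(\sin\phi\cos\theta,\sin\phi\sin\theta,\cos\phi)$ and $d\nu=\sin\phi\,d\phi\,d\theta$. Since $\Lambda(\xi)=\nu_3$ does not depend on $\rho$,
\begin{equation}\label{eq:sphere}
I_g(t,x)=\int_{\Sph}e^{it\nu_3}F(x\cdot\nu,\phi,\theta)\,d\nu,\qquad F(z,\phi,\theta):=\int_0^\infty e^{iz\rho}g(\rho\nu)\rho^2\,d\rho.
\end{equation}
We measure $F$ by
\[
\mu(z):=\sum_{\alpha\in\{0,1\}^3}\int_0^{2\pi}\!\!\int_0^\pi\abs{\partial_z^{\alpha_1}\partial_\phi^{\alpha_2}\partial_\theta^{\alpha_3}F(z,\phi,\theta)}\,d\phi\,d\theta.
\]
In these coordinates $\rho\partial_\rho=S$, $\partial_\theta=\Omega$ and $\abs{\partial_\phi h}\le\rho\abs{\nabla h}$. By Plancherel's theorem in $z$, for $\alpha\in\{0,1\}^3$,
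\[
\norm{\ip{z}\partial_z^{\alpha_1}\partial_\phi^{\alpha_2}\partial_\theta^{\alpha_3}F}_{L^2_z}\lesssim\norm{G(\rho\nu)}_{L^2_\rho(1/2,2)}\lesssim\norm{G(\rho\nu)}_{L^{r'}_\rho(1/2,2)}.
\]
As $r<2$, the function $1/\sin\phi$ belongs to $L^r(\Sph)$. The inequalities of Minkowski and H\"older therefore give
\begin{equation}\label{eq:mu}
\norm{\mu}_{L^1(\R)}\lesssim\norm{\ip{z}\mu}_{L^2(\R)}\lesssim\int_{\Sph}\norm{G(\rho\nu)}_{L^{r'}_\rho(1/2,2)}\frac{d\nu}{\sin\phi}\lesssim K(g).
\end{equation}
We will bound suprema in each of $z,\phi,\theta$ by the inequality
\begin{equation}\label{eq:ftc}
\sup\abs{h}\le\int\big(\abs{h}+\abs{h'}\big),
\end{equation}
which holds on any interval of length at least $1$.

\medskip
\textbf{Step 2: slicing by meridians.} Fix $\theta$ and integrate by parts in $\phi$ in \eqref{eq:sphere}, using $e^{it\cos\phi}\sin\phi=it^{-1}\partial_\phi e^{it\cos\phi}$. The function $\phi\mapsto x\cdot\nu$ is a linear combination of $\sin\phi$ and $\cos\phi$, so $[0,\pi]$ splits into at most two intervals on which it is monotone. In the term containing $\partial_\phi(x\cdot\nu)\,\partial_zF$ we change variables to $z=x\cdot\nu$ on each of them. This gives
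\[
\abs{I_g(t,x)}\le\frac1{\abs{t}}\int_0^{2\pi}\Big(2\sup_{z,\phi}\abs{F}+\int_0^\pi\sup_z\abs{\partial_\phi F}\,d\phi+2\int_\R\sup_\phi\abs{\partial_zF}\,dz\Big)d\theta.
\]
By \eqref{eq:ftc} and \eqref{eq:mu}, the right-hand side is $\lesssim\abs{t}^{-1}\norm{\mu}_{L^1}\lesssim\abs{t}^{-1}K(g)$.

\medskip
\textbf{Step 3: slicing by circles orthogonal to $x$.} Let $x_\h\neq0$ and $R=\abs{x}$. For $\abs{z}<R$, parametrize the circle $C_z=\{\nu\in\Sph:x\cdot\nu=z\}$ by the angle $\beta\in[0,2\pi]$ measured from its highest point. Then
\[
d\nu=\frac{dz\,d\beta}{R},\qquad t\nu_3=\frac{tzx_3}{R^2}+\lambda(z)\cos\beta,\qquad\lambda(z):=\frac{t\abs{x_\h}}{R}\Big(1-\frac{z^2}{R^2}\Big)^{1/2}.
\]
We may discard the values $z=\pm x_3$, so that $C_z$ avoids the poles. It is not a circle of latitude, since $x_\h\ne0$. Two distinct circles meet in at most two points, so each value of $\phi$, and each value of $\theta$ modulo $2\pi$, is taken at most twice on $C_z$. Changing variables and using \eqref{eq:ftc}, we see that $F(z,\cdot)$ satisfies along $C_z$
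\[
\sup_\beta\abs{F}+\int_0^{2\pi}\Big|\frac{dF}{d\beta}\Big|\,d\beta
\le\sup_{\phi,\theta}\abs{F}+2\int_0^\pi\sup_\theta\abs{\partial_\phi F}\,d\phi+2\int_0^{2\pi}\sup_\phi\abs{\partial_\theta F}\,d\theta\lesssim\mu(z).
\]
Van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} gives $\big|\int_0^{\beta_0}e^{i\lambda\cos\beta}d\beta\big|\lesssim\abs{\lambda}^{-1/2}$, uniformly in $\beta_0\in[0,2\pi]$. Integrating by parts in $\beta$ against this primitive, we obtain
\[
\abs{I_g(t,x)}\lesssim\frac1R\int_{-R}^R\frac{\mu(z)}{\abs{\lambda(z)}^{1/2}}\,dz=(\abs{t}\abs{x_\h}R)^{-1/2}\int_{-R}^R\frac{\mu(z)\,dz}{(1-z^2/R^2)^{1/4}}.
\]
The last integral is $\lesssim K(g)$ by the Cauchy--Schwarz inequality and \eqref{eq:mu}, because
\[
\int_{-R}^R\frac{dz}{(1+z^2)(1-z^2/R^2)^{1/2}}=\frac{\pi R}{\sqrt{1+R^2}}\le\pi.
\]
This proves \eqref{eq:pointwise}.

\medskip
\textbf{Step 4: the $L^q$ bounds.} For $\abs{t}\le1$, the Hausdorff--Young inequality gives $\norm{I_g(t)}_{L^q}\lesssim\norm{g}_{L^{q'}}\lesssim K(g)$. For $\abs{t}\ge1$, rewrite \eqref{eq:pointwise} as
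\[
\abs{I_g(t,x)}\lesssim K(g)\abs{t}^{-1}w(\abs{t}^{-1/2}x),\qquad w(y):=\min\{1,(\abs{y_\h}\abs{y})^{-1/2}\}.
\]
For $0<a<1$ the set $\{w>a\}$ has volume $\frac13a^{-3}\int_{\Sph}(\sin\phi)^{-3/2}d\nu\lesssim a^{-3}$. Hence $w\in L^6\cap L^\infty$, and $\norm{I_g(t)}_{L^q}\lesssim\abs{t}^{-1+\frac3{2q}}K(g)=\abs{t}^{-\gamma_q}K(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Since $\ip{x}^{-1}\in L^{10/3}$, we have $Y_3\subset L^{6/5}\subset\dot H^{-1}$. So $e^{it\Lambda(D)}b(D)$ is continuous from $Y_3$ to $\dot H^1\subset L^6$. Truncation by dilates of a cutoff, followed by mollification, shows that $C_c^\infty$ is dense in $Y_3$. It thus suffices to prove \eqref{eq:scalar} for $f\in C_c^\infty$.

Choose a smooth $\varphi$ supported in $\{1/2\le\abs{\xi}\le2\}$ with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\xi)=1$ for $\xi\ne0$. By homogeneity,
\begin{equation}\label{eq:dyadic}
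e^{it\Lambda(D)}b(D)f(x)=(2\pi)^{-3}\sum_{k\in\mathbb Z}2^kI_{g_k}(t,2^kx),\qquad g_k(\xi)=\varphi(\xi)b(\xi)\hat f(2^k\xi).
\end{equation}
Let $h$ range over $f$, $Sf$, $\Omega f$ and $S\Omega f$. We rescale, and then apply Hardy's inequality (as $r'<3$) and the Hausdorff--Young inequality (as $r<2$). Since $1-3/r'=-2/5$, this gives
\[
K(g_k)\lesssim2^{k(1-\frac3{r'})}\sum_h\big\|\abs{\xi}^{-1}\abs{\hat h}+\abs{\nabla\hat h}\big\|_{L^{r'}}
\lesssim2^{-\frac{2k}5}\sum_h\norm{\nabla\hat h}_{L^{r'}}\lesssim2^{-\frac{2k}5}\norm{f}_{Y_2}.
\]
Writing $\hat f(2^k\xi)=-i2^{-k}\sum_j\xi_j\abs{\xi}^{-2}\widehat{\partial_jf}(2^k\xi)$, we find in the same way that $K(g_k)\lesssim2^{-k}2^{-2k/5}\norm{f}_{Y_3}$. By \eqref{eq:dyadic} and Lemma \ref{lem:unit},
\[
\norm{e^{it\Lambda(D)}b(D)f}_{L^q}\lesssim\ip{t}^{-\gamma_q}\norm{f}_{Y_3}\sum_{k\in\mathbb Z}2^{k(\frac35-\frac3q)}\min\{1,2^{-k}\}.
\]
The sum converges, because $\frac35-\frac3q$ equals $\frac1{10}$ or $\frac35$. This proves \eqref{eq:scalar}.

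The field $e^{tL}(-\Delta)^{-1}v$ in \eqref{eq:vector} is axisymmetric. By \eqref{eq:noOmega} we only need to estimate its derivatives $\partial^\alpha S^j$ with $\abs{\alpha}+j\le n$. By \eqref{eq:flow} and \eqref{eq:homog},
\[
\partial^\alpha S^je^{tL}(-\Delta)^{-1}v=\sum_\pm e^{\pm it\Lambda(D)}b_\pm(D)\,\partial^\alpha(S+2)^jv,
\]
and we apply \eqref{eq:scalar} to each entry of $b_\pm$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}
The next estimate is a variant of the one in \cite[Section 5]{GHPW}.

\begin{proposition}\label{prop:energy}
There is an absolute constant $C$ such that every regular solution satisfies
\[
E(t)\le E(0)\exp\Big(C\int_0^t\norm{A(s)}_{n,\infty}\,ds\Big).
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\partial^\alpha S^j$ with $\abs{\alpha}+j\le N$. By \eqref{eq:homog}, $\Gamma$ commutes with $L$, $\PP$ and $(-\Delta)^{-1}\curl\dv$, which are multipliers of degree $0$ and bounded on $L^2$. In particular $\PP\Gamma u=\Gamma u$. Since $N$ is even, the Leibniz rule gives
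\[
\abs{\Gamma(u\cdot\nabla u)-u\cdot\nabla\Gamma u}+\abs{\Gamma(u\otimes u)}\lesssim\sum_{m=1}^N\abs{u}_m\abs{u}_{N+1-m}\lesssim\abs{u}_{N/2}\abs{u}_N\lesssim\abs{A}_n\abs{u}_N,
\]
where we used $N/2+1\le n$. Apply $\Gamma$ to \eqref{eq:u} and \eqref{eq:A}, and pair the results in $L^2$ with $\Gamma u$ and $\Gamma A$. The terms containing $L$ vanish by skew-adjointness, and $\int(u\cdot\nabla\Gamma u)\cdot\Gamma u\,dx=0$ because $\dv u=0$. Summing over $\Gamma$ and using \eqref{eq:Econtrols}, we get
\[
\frac{d}{dt}E^2\lesssim\norm{A}_{n,\infty}E^2.
\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\section{A Weighted Bilinear Estimate}\label{sec:bilinear}

\begin{proposition}\label{prop:bilinear}
If a regular solution satisfies \eqref{eq:assumption}, then
\[
\norm{W(t)}_{Y_{n+3}}\lesssim\eps_1^2\ip{t}^{-1-3\delta},\qquad0\le t\le T.
\]
\end{proposition}

\begin{proof}
Since $\frac1{2r}=\frac4{15}=\frac3{10}\cdot\frac12+\frac7{10}\cdot\frac16$, Proposition \ref{prop:null} and H\"older's inequality give
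\begin{equation}\label{eq:Holder}
\norm{W}_{Y_{n+3}}\lesssim\norm{A}_{n+6,2r}^2\le\norm{A}_{n+6,2}^{3/5}\norm{A}_{n+6,6}^{7/5}.
\end{equation}
The last factor has six more vector fields than the decaying norm in \eqref{eq:assumption}. We recover them by an interpolation of Gagliardo--Nirenberg type.

Each $V\in\{\partial_1,\partial_2,\partial_3,S,\Omega\}$ has constant divergence $c\in\{0,3\}$. For a smooth real function $h$ with $h,Vh,V^2h\in L^6$, integration by parts gives
\[
\int(Vh)^6\,dx=-\int h\,(Vh)^4\,(5V^2h+cVh)\,dx.
\]
There is no contribution from infinity, since for a cutoff $\chi$ the functions $V[\chi(x/R)]$ are uniformly bounded for $R\ge1$ and supported in $\abs{x}\simeq R$. By H\"older's inequality,
\[
\norm{Vh}_{L^6}^2\lesssim\norm{h}_{L^6}\big(\norm{Vh}_{L^6}+\norm{V^2h}_{L^6}\big).
\]
Apply this to the components of $\partial^\alpha S^j\Omega^lA$ with $\abs{\alpha}+j+l=m-1$. It follows that the numbers $a_m=\norm{A}_{m,6}$ satisfy $a_m^2\le Ca_{m-1}a_{m+1}$ for $1\le m<N$. If $A\neq0$, this says that $\log a_m+\frac12m^2\log C$ is convex in $m$. As $n+6=(1-\delta)n+\delta N$, we deduce from \eqref{eq:Econtrols} and \eqref{eq:assumption} that
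\[
a_{n+6}\lesssim a_n^{1-\delta}a_N^\delta\lesssim\eps_1\ip{t}^{-\frac34(1-\delta)+\delta^2}\le\eps_1\ip{t}^{-\frac34+\delta}.
\]
We also have $\norm{A}_{n+6,2}\lesssim E\le\eps_1\ip{t}^\delta$. Hence \eqref{eq:Holder} yields
\[
\norm{W(t)}_{Y_{n+3}}\lesssim\eps_1^2\ip{t}^{\frac35\delta+\frac75(-\frac34+\delta)}=\eps_1^2\ip{t}^{-\frac{21}{20}+2\delta}=\eps_1^2\ip{t}^{-1-3\delta}.\qedhere
\]
\end{proof}

\appendix
\section{Local Theory}\label{sec:local}
We use the following classical result. For an integer $m\ge3$ and divergence free $u_0\in H^m$, equation \eqref{eq:u} has a unique maximal solution $u\in C([0,T^\ast);H^m)\cap C^1([0,T^\ast);H^{m-1})$, and
\begin{equation}\label{eq:continuation}
T^\ast<\infty\quad\Longrightarrow\quad\int_0^{T^\ast}\norm{\nabla u(t)}_{L^\infty}\,dt=\infty.
\end{equation}
See \cite[Chapter 3]{MB} for the Euler equations, and \cite{KLT,Tak} for \eqref{eq:EC}, where the Coriolis term drops out of the energy estimates. By \eqref{eq:continuation}, $T^\ast$ does not depend on $m$. By uniqueness, axisymmetry is preserved.

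It remains to check that the quantities in our a priori estimates are finite.

\begin{lemma}\label{lem:regular}
If $u_0$ is axisymmetric, divergence free and satisfies \eqref{eq:smoothdata}, then $u$ is regular on $[0,T]$ for every $T<T^\ast$.
\end{lemma}

\begin{proof}
The dilations $v^\tau(x)=e^{-\tau}v(e^\tau x)$ form a strongly continuous group on each $H^m$, with generator $S-1$. They commute with $L$ and $\PP$, and $(v\cdot\nabla w)^\tau=v^\tau\cdot\nabla w^\tau$. We show by induction on $j\le N$ that $v_j=(S-1)^ju$ belongs to $C^1([0,T];H^\infty)$ and solves
\begin{equation}\label{eq:vj}
\partial_tv_j=Lv_j-\sum_{i=0}^j\binom ji\PP(v_i\cdot\nabla v_{j-i}).
\end{equation}
The case $j=0$ is the local theory.

Assume the claim up to some $j<N$. The dilated fields $v_i^\tau$ also solve \eqref{eq:vj}. Hence the quotients $d_i=(v_i^\tau-v_i)/\tau$, with $0<\tau\le1$, satisfy
\[
\partial_td_j=Ld_j-\sum_{i=0}^j\binom ji\PP\big(v_i\cdot\nabla d_{j-i}+d_i\cdot\nabla v_{j-i}^\tau\big).
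\]
For $i<j$, the field $d_i=\tau^{-1}\int_0^\tau v_{i+1}^\sigma\,d\sigma$ is bounded in $C([0,T];H^m)$ for every $m$, uniformly in $\tau$. Likewise $d_j(0)$ is bounded in $H^m$, by \eqref{eq:smoothdata}. The only term in which $d_j$ is differentiated is the transport term $u\cdot\nabla d_j$. The $H^m$ energy estimate therefore gives
\[
\frac{d}{dt}\norm{d_j}_{H^m}^2\le C(m,T,u)\big(1+\norm{d_j}_{H^m}^2\big)
\]
uniformly in $\tau$. Letting $\tau\to0$, we find that $v_{j+1}$ is bounded in every $H^m$ on $[0,T]$. We can now apply $S-1$ to the time-integrated form of \eqref{eq:vj}. This gives the integrated equation for $v_{j+1}$, which shows that $v_{j+1}$ is continuous, and then $C^1$, in time. The induction is complete.

In particular $S^j(u\otimes u)\in C([0,T];H^\infty)$ for $j\le N$. The regularity of $S^jA$ now follows from Duhamel's formula for \eqref{eq:A}, together with \eqref{eq:homog} and \eqref{eq:smoothdata}.
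\end{proof}

\begin{thebibliography}{10}

\bibitem{Dut}
A.~Dutrifoy, \emph{Examples of dispersive effects in non-viscous rotating fluids}, J. Math. Pures Appl. 84 (2005), 331--356.

\bibitem{GHPW}
Y.~Guo, C.~Huang, B.~Pausader and K.~Widmayer, \emph{On the stabilizing effect of rotation in the 3d Euler equations}, Comm. Pure Appl. Math. 76 (2023), 3553--3641. Numbering refers to arXiv:2010.10460.

\bibitem{GPW}
Y.~Guo, B.~Pausader and K.~Widmayer, \emph{Global axisymmetric Euler flows with rotation}, Invent. Math. 231 (2023), 169--262. arXiv:2109.01029.

\bibitem{Kla}
S.~Klainerman, \emph{The null condition and global existence to nonlinear wave equations}, in Nonlinear Systems of Partial Differential Equations in Applied Mathematics, Part 1, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{KLT}
Y.~Koh, S.~Lee and R.~Takada, \emph{Strichartz estimates for the Euler equations in the rotational framework}, J. Differential Equations 256 (2014), 707--744.

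\bibitem{MB}
A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{RT}
X.~Ren and G.~Tian, \emph{Global solutions to the Euler-Coriolis system}, arXiv:2405.18390 (2024).

\bibitem{Sob}
S.~L. Sobolev, \emph{On a new problem of mathematical physics}, Izv. Akad. Nauk SSSR Ser. Mat. 18 (1954), 3--50.

\bibitem{Stein}
E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tak}
R.~Takada, \emph{Long time existence of classical solutions for the 3D incompressible rotating Euler equations}, J. Math. Soc. Japan 68 (2016), 579--608.

\end{thebibliography}

\end{document}
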